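\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\sk}{{}^*k}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Temperedness of canonical measures on singular fibers over local fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a local field $k$ of characteristic $p$, a generically submersive polynomial map $k^m\to k^r$ can have a singular rational point on every fiber. We show that the analytic consequences of Sard's theorem survive nevertheless. Outside a closed nowhere dense null set of values, the canonical measures on the fibers are tempered, depend H\"older continuously on the value, and grow like $O(R^{m-1+\varepsilon})$ locally uniformly. The exponent $m-1$ is optimal. There is a corresponding theorem for every generically smooth map from a variety. No restriction is placed on $p$, and resolution of singularities is not used. We also answer a question of Taylor, Varadarajan, Virtanen and Weisbart: stably non-critical values exist for all such maps precisely when $p>m-r$.
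\end{abstract}
\tableofcontents

\section{Introduction}

Let $k$ be a local field and $f=(f_1,\dots,f_r)\colon k^m\to k^r$ a polynomial map with $df_1\wedge\dots\wedge df_r\neq0$. Dividing $dx_1\wedge\dots\wedge dx_m$ by this form gives a canonical measure $\mu_c$, often written $\delta(f-c)$, on the smooth part of the fiber $f^{-1}(c)$. We view $\mu_c$ as a Borel measure on $k^m$. It may have infinite mass near a singular point of the fiber, and it may grow at infinity. Write $B_R$ for the ball $\norm{x}\le R$ in the maximum norm.

\begin{defn}
A Borel measure $\mu$ on $k^m$ is {\bf tempered} if there are constants $C,b$ with $\mu(B_R)\le CR^b$ for all $R\ge1$. In particular $\mu$ is then finite on compact sets.
\end{defn}

Igusa and Raghavan \cite{IR} proved that $\mu_c$ is tempered when $k=\mathbb R$, $r=1$ and $c$ is non-critical. Virtanen and Weisbart \cite{VW} treated quadratic forms over non-archimedean fields. Taylor, Varadarajan, Virtanen and Weisbart \cite{TVVW} proved, over any local field, a locally uniform bound $\mu_c(B_R)=O(R^{m-r+\gamma})$ with some $\gamma\ge0$, provided that $c$ is \emph{stably non-critical}, meaning that a neighborhood of $c$ contains no critical value. In characteristic zero Sard's theorem supplies a dense open set of such $c$. Over $p$-adic fields, and in characteristic large with respect to the complexity of $f$, cell decomposition gives much finer information \cite{Den,CGH}.

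In a fixed characteristic $p$ both tools fail. It is left open in \cite{TVVW} whether stably non-critical values exist even when almost all values are non-critical. Moreover, an example of Deligne recorded there shows that for $p\le m-r$ \emph{every} value can be critical. Fubini's theorem still says that $\mu_c$ is locally finite for almost all $c$, but it gives no open set of such $c$ and no uniformity. Recent work on pushforward measures in this setting gives estimates for submersions \cite{AGKS1} and integrability of the density (Glazer and Hendel \cite{GH}, \cite[Appendix A]{AGKS2}). A resolution theorem in large characteristic is reported in \cite{PS}; Deligne's phenomenon belongs to small characteristic.

From now on $k=\mathbb F_q((t))$ has characteristic $p$, with $\abs t=1/q$ and ring of integers $\mathcal O$. For $Q=p^e$ every $a\in k$ has a unique expression
\begin{equation}\label{eq:comp}
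a=\sum_{0\le i<Q}t^ia_i^{Q}.
\end{equation}
We call the $a_i$ the \emph{components} of $a$ of depth $e$, and write $\Lambda_ec\in k^{rQ}$ for the list of components of the entries of $c\in k^r$.

\begin{defn}
A subset of $k^r$ is {\bf thin} if it has the form $\{c\mid H(\Lambda_ec)=0\}$ for some $e\ge0$ and some non-zero polynomial $H$.
\end{defn}

Thin sets are closed, nowhere dense and of measure zero. They take the place of the algebraic hypersurfaces of characteristic zero. Our main result is the following.

\begin{thm}\label{thm:main}
Let $f\colon k^m\to k^r$ be a polynomial map with $df_1\wedge\dots\wedge df_r\ne0$, and let $\varepsilon>0$. There is a thin set $\Sigma\subset k^r$ such that for every compact $U\subset k^r\setminus\Sigma$:
\begin{enumerate}
\item[a)] there is a constant $C$ with
\[
\mu_c(B_R)\le CR^{m-1+\varepsilon}\qquad(c\in U,\ R\ge1);
\]
\item[b)] for every locally constant function $\varphi$ of compact support, $c\mapsto\mu_c(\varphi)$ is H\"older continuous on $U$.
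\end{enumerate}
\end{thm}

The fibers over $U$ may all be singular. For $m>r$ the exponent $m-1$ cannot be lowered, and $\Sigma$ cannot in general be taken algebraic (\S\ref{sec:ex}). The theorem is a special case of a statement about arbitrary varieties.

\begin{thm}\label{thm:general}
Let $X\subset\mathbb A^n$ be an integral closed subvariety of dimension $m$ over $k$, $f\colon X\to\mathbb A^r$ a generically smooth morphism, and $\omega$ the restriction to $X$ of a polynomial $m$-form. Let $\mu_c$ be the fiber measures of $\abs\omega$. Choose $a\ge0$ such that $\abs\omega(B_R\cap f^{-1}(W))=O(R^a)$ for each bounded $W\subset k^r$; such an $a$ always exists. Then the conclusions of Theorem \ref{thm:main} hold, with exponent $a+\varepsilon$ in {\rm a)}.
\end{thm}

In particular, the pushforward of a smooth compactly supported measure under a generically smooth morphism of smooth varieties has a continuous density on a dense open set of full measure. We also determine when the theorem of \cite{TVVW} applies.

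\begin{thm}\label{thm:sard}
If $p>m-r$, the critical values of any $f$ as in Theorem \ref{thm:main} lie in a thin set. So the stably non-critical values form a dense open set of full measure. If $p\le m-r$, there is such an $f$ for which all values are critical.
\end{thm}

The second assertion is Deligne's. That the critical values have measure zero when $p>m-r+1$ is proved in \cite{TVVW}.

\begin{rem}
The theory remains incomplete in two respects. We do not prove that $\mu_c$ is tempered for those $c\in\Sigma$ for which it is locally finite, and we do not remove the $\varepsilon$. Nothing here settles the rationality of Igusa's zeta function in characteristic $p$.
\end{rem}

\begin{rem}
The proof studies a hypothetical counterexample through a real valuation on a nonstandard extension of $k$. To each point we attach an exponent which measures the volume of its small algebraic neighborhoods (\S\ref{sec:exp}). We then prescribe the digits of $f(x)$ gradually. A dimension count (\S\ref{sec:count}) shows that each new stretch of digits raises the exponent by at least the expected amount, however inseparable the situation is.

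Several ingredients are borrowed. The components are the $\lambda$-functions of the model theory of imperfect fields \cite{Del}, or equivalently coordinates on a Weil restriction along Frobenius. The exponent is a version of the log discrepancy of a valuation \cite{JM} and of Temkin's K\"ahler seminorm \cite{Tem}. Nearly orthogonal bases in towers of degree $p$ go back to Gabber and Ramero \cite{GR} and Temkin, and the averaging in Lemma \ref{lem:degp} is that of Ax \cite{Ax}.
\end{rem}

\section{Canonical measures and thin sets}

\subsection{Components}
Formula \eqref{eq:comp} defines $\Lambda_e$ on any field $\mathbb M$ with $p$-basis $\{t\}$. The map $\Lambda_e$ is additive, $\Lambda_e(b^Qa)=b\Lambda_e(a)$, and $\Lambda_{e+1}=\Lambda_1\circ\Lambda_e$ up to order. If $N\ni t$ is a subfield, then $a\in N^p(t)$ if and only if the entries of $\Lambda_1a$ lie in $N$.

We call a subfield $L\ni t$ \emph{closed} if $L=L^p(t)$, that is, if it contains the components of its elements. Adjoining to a closed field all components of a set of elements gives a closed field. A tuple $y\in\mathbb M^r$ is \emph{generic over $L$} if, for every $e$, the entries of $\Lambda_ey$ are algebraically independent over $L$.

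In $k$ we have $\abs a=\max_i\abs t^i\abs{a_i}^Q$. Hence $\Lambda_e\colon k^r\to k^{rQ}$ is an isomorphism of topological groups, which gives the properties of thin sets stated above. A polynomial in $\Lambda_ec$ is also a polynomial in $\Lambda_{e+1}c$, so a finite union of thin sets is thin.

\subsection{Fiber measures and small values of polynomials}
Let $X,f,\omega$ be as in Theorem \ref{thm:general}. On the open set where $X$ and $f$ are smooth, $\mu_c$ is the measure defined by $\omega/(df_1\wedge\dots\wedge df_r)$ on $f^{-1}(c)$. We extend it by zero. For a Borel function $\varphi\ge0$,
\begin{equation}\label{eq:fubini}
\int\varphi\,\abs\omega=\int_{k^r}\mu_c(\varphi)\,dc .
\end{equation}
Let $\psi\colon X\dashrightarrow\mathbb A^m$ be a rational map, and $V$ a Borel set of $k$-points at which it is defined and \'etale. Change of variables and Bezout's theorem give
\begin{equation}\label{eq:cov}
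\vol(\psi(V))\le\abs{d\psi_1\wedge\dots\wedge d\psi_m}(V)\le D\vol(\psi(V)),
\end{equation}
where $D$ depends only on $X$ and the degrees of the polynomials defining $\psi$.

We take $R$ to be a power of $q$ throughout. The next estimate is standard; compare \cite{GH}.

\begin{lem}\label{lem:small}
Let $G\ne0$ be a polynomial in $m$ variables of degree at most $d$, where $d\ge1$, and let $\norm G$ be the largest absolute value of a coefficient. For $R\ge1$,
\[
\vol\{x\in B_R\mid\abs{G(x)}\le\theta\}\le md\,R^m(\theta/\norm G)^{1/md}.
\]
\end{lem}

\begin{proof}
By scaling we may assume $R=1$, $\norm G=1$ and $\theta<1$. If $m=1$, then on $\mathcal O$ we have $\abs{G(x)}=\prod\abs{x-b}$, the product being over the roots with $\abs b\le1$. So $x$ is within $\theta^{1/d}$ of a root. If $m>1$, choose a coefficient $G_1$ of $G$, as a polynomial in $x_m$, with $\norm{G_1}=1$. Apply induction where $\abs{G_1}\le\theta^{(m-1)/m}$, and the case of one variable elsewhere.
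\end{proof}

\begin{lem}\label{lem:tail}
For a regular function $g_0\neq0$ on $X$ there are $C,b$ and $0<\kappa\le1$ with
\[
\abs\omega\{x\in B_R\mid\abs{g_0(x)}\le\theta\}\le CR^b\theta^\kappa\qquad(R\ge1,\ 0<\theta\le1).
\]
\end{lem}

\begin{proof}
Write $\omega=\sum h_I\,dx_I$, omitting the $I$ for which $dx_I$ vanishes on $X$. Each remaining $x_I$ is a transcendence basis of $k(X)$. The constant term of an equation of least degree for $g_0$ over $k[x_I]$ is a non-zero polynomial $G_I(x_I)$, divisible by $g_0$ in $k[X]$. On the set in question, $\abs{h_I}$ and $\abs{G_I}/\theta$ are bounded by a constant times a power of $R$. Now use \eqref{eq:cov} and Lemma \ref{lem:small}.
\end{proof}

Taking $g_0=1$ shows that the exponent $a$ of Theorem \ref{thm:general} exists.

\subsection{The basic estimate}
We say that $(X,f,\omega)$ is \emph{standard} if:
\begin{itemize}
\item $X\subset\mathbb A^N$ is defined by $N-m$ equations $P=0$, whose Jacobian determinant $J$ with respect to $x_{m+1},\dots,x_N$ is a unit on $X$;
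\item $f=(x_1,\dots,x_r)$;
\item $\omega=h\,dx_1\wedge\dots\wedge dx_m$, with $h$ a unit on $X$.
\end{itemize}
We write $x'=(x_1,\dots,x_m)$. The letter $T$ always denotes a power of $q$ with $T\ge q$. Newton's lemma takes the following form.
\begin{quote}
(N) For each $K_0$ there is $K_1$ with this property. If $a\in k^N$ satisfies $\norm a\le T^{K_0}$, $\abs{J(a)}\ge T^{-K_0}$ and $\norm{P(a)}\le T^{-s}$ with $s\ge2K_1$, then there is exactly one $x\in X(k)$ with $x'=a'$ and $\norm{x-a}\le T^{-K_1}$. It satisfies $\norm{x-a}\le T^{K_1-s}$.
\end{quote}
On $X(k)\cap B_T$ a unit is bounded above and below by powers of $T$. So, for a large integer $K$ independent of $T$, (N) gives through each $x\in X(k)\cap B_T$ a section of $x\mapsto x'$ over the ball of radius $T^{-K}$ about $x'$. We call its image a \emph{sheet}. By uniqueness two sheets are equal or disjoint, and by compactness there are finitely many.

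Given finitely many regular functions, we can choose $K$ so that each varies by at most $1/T$ on a sheet, and so that $h$ and any units among them have constant absolute value there. Since $\mu_c=\abs h\,dx_{r+1}\cdots dx_m$, we obtain:
\begin{quote}
(S) If $\varphi$ is a linear combination of characteristic functions of sheets, then $c\mapsto\mu_c(\varphi)$ is constant on balls of radius $T^{-K}$.
\end{quote}

Fix units $g_1,\dots,g_l$ on $X$. A \emph{cell} is a union of level sets of the map $(\abs{g_1},\dots,\abs{g_l})$ on $X(k)$. The following says that, off a thin set, no fiber meets a cell in much more than the average amount. It is proved in \S\ref{sec:proof}.

\begin{thm}\label{thm:basic}
Let $(X,f,\omega)$ be standard and $\varepsilon>0$. There is a thin set $\Sigma$ such that for each compact $U\subset k^r\setminus\Sigma$ there is $C$ with
\[
\mu_c(E)\le C\Bigl(T^\varepsilon\,\abs\omega\bigl(E\cap f^{-1}(c+\mathcal O^r)\bigr)+T^{-1/\varepsilon}\Bigr)
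\]
for all $c\in U$, all $T$ and all cells $E\subset B_T$.
\end{thm}

\subsection{A nonstandard extension}
We fix a nonstandard extension of the structure formed by $k$, $\mathbb R$ and their sets and functions. We take it saturated enough that any family of at most $2^{\aleph_0}$ internal sets with the finite intersection property has a common point \cite{CK}. The field $\sk$ has $p$-basis $\{t\}$. We also fix a countable closed subfield $k_0\subset k$ containing the coefficients of all the polynomials in the given data.

\section{A dimension count and Sard's theorem in characteristic $p$}\label{sec:count}

\subsection{Relations imposed by a generic tuple}
Let $\mathbb M$ have $p$-basis $\{t\}$, let $L\subset\mathbb M$ be closed, and let $L\subset K\subset\mathbb M$. Suppose that $\trdeg(K/L)$ is finite and that $\Omega_{K/L}$ has a finite basis $dw_1,\dots,dw_d$. For $y\in K^r$ put
\[
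F_e=L(\Lambda_ey),\qquad N_e=KF_e .
\]
The $dw_i$ span $\Omega_{N_e/F_e}$. Let $\mathcal R_e\subset\mathbb M^d$ be the $\mathbb M$-span of the linear relations among them. These spaces increase with $e$. Put $\mathcal R_{-1}=0$ and $n_e=\dim\mathcal R_e-\dim\mathcal R_{e-1}$. Then $\sum n_e\le d$, and $n_0$ is the rank of $dy_1,\dots,dy_r$ in $\Omega_{K/L}$.

We use the usual dictionary between differentials and $p$-dependence \cite[\S26]{Mat}. It gives $K=K^p(t,w)$, and so $N_e$ is generated by $w$ over $F_eN_e^p=K^p(t,\Lambda_ey)$. By the conormal sequence, after clearing denominators,
\begin{equation}\label{eq:grad}
\begin{gathered}
\mathcal R_e\text{ is spanned by the gradients }\nabla_WP(w,\Lambda_ey),\\
\text{where }P\in K^p[t][W,Y]\text{ and }P(w,\Lambda_ey)=0.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:count}
If $y$ is generic over $L$, then $\sum_{e\ge0}n_ep^{-e}\ge r$.
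\end{prop}

\begin{proof}
Let $\theta$ be the sum. Put $d_e=\dim\Omega_{N_e/F_e}=d-\dim\mathcal R_e$, and let $\sigma_e$ be the rank of the differentials of the entries of $\Lambda_ey$ in $\Omega_{N_e/L}$. Then $\dim\Omega_{N_e/L}=\sigma_e+d_e$ and $\sigma_0=n_0$.

Choose a set $Z$ of $\sigma_e$ entries of $\Lambda_ey$ whose differentials are independent. All entries of $\Lambda_ey$ then lie in $N_e^p(t,Z)$. Put $N=N_e(\Lambda_1Z)$. The field $N^p(t)$ contains $N_e^p(t,Z)$, so $N$ contains $\Lambda_1\Lambda_ey$. Hence
\[
N_{e+1}=N_e(\Lambda_1Z).
\]
Each element $z=\sum_{i<p}t^iz_i^p$ of $Z$ contributes $p$ generators, with $z_0$ algebraic over $N_e$ and the others. So
\[
\trdeg(N_{e+1}/N_e)\le(p-1)\sigma_e .
\]
Also $dz=0$ in $\Omega_{N_{e+1}/L}$. The image of $\Omega_{N_e/L}$ there thus spans a space of dimension at most $d_e$, and $\sigma_{e+1}+d_{e+1}\le d_e+p\sigma_e$. This says $\sigma_{e+1}\le p\sigma_e+n_{e+1}$, whence $\sigma_e\le\theta p^e$. As $y$ is generic,
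\[
rp^e\le\trdeg(N_e/L)\le\trdeg(K/L)+(p-1)\sum_{j<e}\theta p^j\le\trdeg(K/L)+\theta p^e .
\]
Divide by $p^e$ and let $e\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sard}}
Suppose that the critical values lie in no thin set. By saturation there is a critical point $x\in\sk^m$ such that $y=f(x)$ is generic over $k_0$. Let $K=k_0(x)$. Some non-zero Jacobian minor of $f$ vanishes at $x$, so $\trdeg(K/k_0)\le m-1$. The extension is separable, because $t$ is not a $p$-th power in $K$. Hence $d\le m-1$. Since $x$ is critical, $dy_1,\dots,dy_r$ are dependent in $\Omega_{K/k_0}$, so $n_0\le r-1$. Proposition \ref{prop:count} gives
\[
r\le n_0+\frac{m-1-n_0}{p}\le r-1+\frac{m-r}{p},
\]
and therefore $p\le m-r$. For the second assertion see \S\ref{sec:deligne}. \qed

\section{Local volume exponents}\label{sec:exp}

In this section $(X,f,\omega)$ is standard and $T$ is an \emph{infinite} power of $q$. For $a\in\sk$ and an internal measurable $S\subset X(\sk)$ put
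\[
v(a)=\operatorname{st}\Bigl(-\frac{\log\abs a}{\log T}\Bigr),\qquad
\nu(S)=\operatorname{st}\Bigl(-\frac{\log\abs\omega(S)}{\log T}\Bigr),
\]
where $\operatorname{st}$ is the standard part, with values in $[-\infty,\infty]$. For a tuple, $v$ is the minimum over the entries. The exponent $\nu$ of a finite union is the minimum of the exponents. We have $v=0$ on $k^\times$, and
\begin{equation}\label{eq:vcomp}
v(\Lambda_ea)=p^{-e}v(a).
\end{equation}
Hence the residue field $\mathbb M=\{v\ge0\}/\{v>0\}$ contains $k$ and has $p$-basis $\{t\}$, and $\Lambda_e$ commutes with reduction. A bar denotes reduction.

A subfield $L\subset\sk$ is \emph{admissible} if it is closed, contains $k_0$, has cardinality at most $2^{\aleph_0}$, and $v$ is finite on $L^\times$. Its residue field $\bar L$ is then closed in $\mathbb M$.

Let $x\in X(\sk)$ with $\norm x\le T$. Call $x$ \emph{free over $L$} if $v(G(x'))<\infty$ for all non-zero $G\in L[X_1,\dots,X_m]$. In that case $K=L(x)$ is a finite separable extension of $L(x')$, and $v$ is a real valuation on it. A \emph{chart} is a tuple $u\in K^m$ with $\Jac u=\det(\partial u_i/\partial x_j)\ne0$; equivalently, $(t,u)$ is a $p$-basis of $K$.

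\begin{defn}
If $x$ is free over $L$, put
\[
a(u)=v\Bigl(\frac{h(x)\,u_1\cdots u_m}{\Jac u}\Bigr),\qquad A_L(x)=\sup_{u\text{ a chart}}a(u).
\]
Otherwise put $A_L(x)=\infty$.
\end{defn}

Clearly $A_L(x)\le A_{L'}(x)$ when $L\subset L'$.

\subsection{Nearly orthogonal charts}

\begin{lem}\label{lem:degp}
Let $F(u)/F$ be purely inseparable of degree $p$, with a real valuation $v$. Suppose $v(u-a)\le v(u)+\varepsilon$ for all $a\in F$. Then for $a_i\in F$,
\[
v\Bigl(\sum_{i<p}a_iu^i\Bigr)\le\min_iv(a_iu^i)+(p-1)\varepsilon .
\]
\end{lem}

\begin{proof}
Extend $v$ to an algebraic closure. The field $F$ is dense in its henselization $F^h$, so the hypothesis holds for $a\in F^h$. Let $b$ have degree less than $p$ over $F^h$. Automorphisms over $F^h$ preserve $v$ and fix $u$, so all conjugates of $b$ are at the same distance from $u$. Their mean lies in $F^h$, and hence $v(u-b)\le v(u)+\varepsilon$. It follows that $v(u-b)\le\min(v(u),v(b))+\varepsilon$. Factor the polynomial into linear factors and apply Gauss's lemma.
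\end{proof}

Suppose $x$ is free over $L$. Choose $w_1,\dots,w_d\in K$ with $v(w_i)=0$ such that $(t,\bar w)$ is a $p$-basis of $\bar K$. The monomials $t^iw^\beta$ with exponents less than $p$ are \emph{orthogonal} over $K^p$: the value of a linear combination is the least value of its terms. In particular $(t,w)$ is $p$-independent in $K$, and $d\le m$.

A chart $u$ determines a Taylor homomorphism of $L$-algebras
\[
\mathcal T\colon K\to K[[\zeta_1,\dots,\zeta_m]],\qquad\mathcal Tu_j=u_j(1+\zeta_j),\qquad\mathcal Tg=\sum_\alpha g_\alpha\zeta^\alpha,\quad g_0=g,
\]
because $K/L(u)$ is finite and separable.

\begin{lem}\label{lem:chart}
Suppose $A_L(x)<\infty$, and let $\varepsilon>0$. There is a chart $u$, with $u_i=w_i$ for $i\le d$, such that
\[
v(g_\alpha)\ge v(g)-\varepsilon\abs\alpha\quad\text{for all }g\in K\text{ and all }\alpha,\qquad a(u)\ge A_L(x)-m\varepsilon .
\]
\end{lem}

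\begin{proof}
Complete $w$ to a chart $u$ and put $K_j=K^p(t,u_1,\dots,u_j)$. For $j>d$, replacing $u_j$ by $u_j-a$ with $a\in K_{j-1}$ changes neither $\Jac u$ nor any of these fields. Since $A_L(x)$ is finite, the values $v(u_j-a)$ are bounded above. So we may assume
\[
v(u_j-a)\le v(u_j)+\varepsilon/(mp^2)\qquad(a\in K_{j-1},\ j>d).
\]
By Lemma \ref{lem:degp} and the orthogonality of the $t^iw^\beta$, every term in the expansion $g=\sum t^iu^\beta g_{i\beta}^p$, with exponents less than $p$, has value at least $v(g)-\varepsilon/p$. Iterate this $e$ times, and put $Q=p^e$. Every term in
\[
g=\sum_{i,\beta_j<Q}t^iu^\beta g_{i\beta}^{Q}
\]
then has value at least $v(g)-(1+p+\dots+p^{e-1})\varepsilon/p\ge v(g)-Q\varepsilon/p$.

Given $\alpha\ne0$, choose $Q$ with $\abs\alpha<Q\le p\abs\alpha$. The series $\mathcal T(g_{i\beta}^Q)$ is constant below degree $Q$. Hence $g_\alpha=\sum\binom\beta\alpha t^iu^\beta g_{i\beta}^Q$, which proves the first inequality.

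In particular $v(u_j\,\partial g/\partial u_j)\ge v(g)-\varepsilon$. For any other chart $\tilde u$ this gives
\[
a(u)-a(\tilde u)=v\Bigl(\det\Bigl(\frac{u_j}{\tilde u_i}\frac{\partial\tilde u_i}{\partial u_j}\Bigr)\Bigr)\ge-m\varepsilon .\qedhere
\]
\end{proof}

\subsection{The exponent measures volume}

\begin{prop}\label{prop:vol}
Let $L$ be admissible.
\begin{enumerate}
\item[a)] There is a family of at most $2^{\aleph_0}$ internal measurable subsets of $X(\sk)$, depending only on $L$, with this property: whenever $A_L(x)>a$, some member $V$ contains $x$ and has $\nu(V)>a$.
\item[b)] Suppose $A_L(x)<\infty$, and let $G_1,\dots,G_s$ be polynomials over $L$ which do not vanish at $x$. For each $\varepsilon>0$ there is an internal measurable $S\subset X(\sk)$ with $\nu(S)\le A_L(x)+2m\varepsilon$, on which
\[
v(G_i(y)-G_i(x))\ge v(G_i(x))+\varepsilon\qquad(y\in S,\ 1\le i\le s).
\]
\end{enumerate}
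\end{prop}

\begin{proof}
a) Take all sets defined by finitely many conditions $G(y)\neq0$ and $\abs{G(y)}\le T^\lambda\abs{G'(y)}$, where $G,G'$ are polynomials over $L$ and $\lambda\in\mathbb R$.

If $x$ is not free, choose $G\neq0$ with $v(G(x'))=\infty$. The set defined by $\norm y\le T$ and $\abs{G(y')}\le T^{-n}$ contains $x$. By \eqref{eq:cov} and Lemma \ref{lem:small}, its exponent tends to infinity with $n$.

If $x$ is free, choose a chart with $a(u)>a$, and represent it by a rational map $\psi$ over $L$ defined at $x$. Let $V$ be the set where the denominators and $\Jac\psi$ do not vanish, and
\[
\abs{\psi_j}\le T^{-v(u_j)+\delta},\qquad\abs{h/\Jac\psi}\le T^{-v(h(x)/\Jac u)+\delta}.
\]
Then $x\in V$, and \eqref{eq:cov} gives $\nu(V)\ge a(u)-(m+1)\delta$. Take $\delta>0$ small.

b) Let $u$ be as in Lemma \ref{lem:chart}. Let $s_n(\zeta)$ be the tuple of polynomials obtained by truncating $\mathcal Tx_1,\dots,\mathcal Tx_N$ below degree $n$, and let $\mathcal D=\{\zeta\in\sk^m\mid\norm\zeta\le T^{-2\varepsilon}\}$. Below, $C$ denotes real constants independent of $n$.

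Let $G$ be a polynomial over $L$. The coefficient of $\zeta^\alpha$ in $G(s_n(\zeta))$ has value at least $-C-\varepsilon\abs\alpha$. For $\abs\alpha<n$ it equals the coefficient in $\mathcal T(G(x))$. Therefore
\begin{equation}\label{eq:trunc}
v\bigl(G(s_n(\zeta))-G(x)\bigr)\ge\min\bigl(v(G(x))+\varepsilon,\ n\varepsilon-C\bigr)\qquad(\zeta\in\mathcal D).
\end{equation}
Apply this to the coordinates, to $J$, and to the equations $P$, which vanish at $x$. For large $n$, (N) yields points $y(\zeta)\in X(\sk)$ with
\[
y(\zeta)'=s_n(\zeta)',\qquad v(y(\zeta)-s_n(\zeta))\ge n\varepsilon-C .
\]
Let $S$ be the set of these points. For $n$ large, \eqref{eq:trunc} gives the required inequalities for the $G_i$, and also $\abs h=\abs{h(x)}$ on $S$.

Put $\Delta=\det(u_j\,\partial x_i/\partial u_j)_{i,j\le m}=u_1\cdots u_m/\Jac u$. The Jacobian determinant of $\zeta\mapsto s_n(\zeta)'$ agrees below degree $n-1$ with $\mathcal T(\Delta)/\prod(1+\zeta_j)$, and its coefficients have value at least $-C-\varepsilon\abs\alpha$. As in \eqref{eq:trunc}, for large $n$ its absolute value on $\mathcal D$ is $\abs\Delta$. By \eqref{eq:cov},
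\[
\abs\omega(S)\ge\abs{h(x)}\vol(s_n(\mathcal D)')\ge D^{-1}\abs{h(x)\Delta}\vol(\mathcal D)
\]
with $D$ a standard integer. Hence $\nu(S)\le a(u)+2m\varepsilon$.
\end{proof}

\subsection{The cost of approximating a generic tuple}

\begin{prop}\label{prop:step}
Let $L$ be admissible and $A_L(x)<\infty$. Let $y\in L(x)^r$ satisfy $v(y)\ge0$, with $\bar y$ generic over $\bar L$. There is $\eta>0$ with the following property. If $0<\beta\le\eta$, if $L'\supset L$ is admissible, and if $v(y-\ell)\ge\beta$ for some $\ell\in L'^r$, then
\[
A_{L'}(x)\ge A_L(x)+r\beta .
\]
\end{prop}

\begin{proof}
Let $K=L(x)$ and let $w$ be as above. We have $\trdeg(\bar K/\bar L)\le m$, and the $d\bar w_i$ form a basis of $\Omega_{\bar K/\bar L}$. So \S\ref{sec:count} applies to $\bar L\subset\bar K\subset\mathbb M$ and $\bar y$.

Choose a basis of $\bigcup_e\mathcal R_e$, adapted to the filtration, consisting of gradients as in \eqref{eq:grad}. By Proposition \ref{prop:count} we obtain integers $e_1,\dots,e_n\ge0$ with
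\begin{equation}\label{eq:sum}
\sum_jp^{-e_j}\ge r,
\end{equation}
and polynomials $\bar P_j$ over $\bar K^p[t]$ which vanish at $(\bar w,\Lambda_{e_j}\bar y)$ and have independent $W$-gradients there. After reordering $w$, the minor formed from $W_1,\dots,W_n$ is non-zero. Lift $\bar P_j$ to a polynomial $P_j$ with coefficients in $K^p[t]$ of value $\ge0$. Choose $\eta>0$ with
\[
v\bigl(P_j(w,\Lambda_{e_j}y)\bigr)\ge\eta\qquad(1\le j\le n).
\]

Now let $\beta,L',\ell$ be given. We may assume that $x$ is free over $L'$. As $L'$ is closed, $U_j=P_j(w,\Lambda_{e_j}\ell)$ lies in $L'(x)$. By \eqref{eq:vcomp},
\[
v(U_j)\ge\min(\eta,\beta p^{-e_j})=\beta p^{-e_j}.
\]
The coefficients of $P_j$ and the entries of $\Lambda_{e_j}\ell$ have zero differential in $\Omega_{L'(x)/L'}$. So
\[
dU_j=\sum_i\frac{\partial P_j}{\partial W_i}(w,\Lambda_{e_j}\ell)\,dw_i .
\]
The matrix here reduces to the matrix of gradients above. Its first $n\times n$ minor therefore has value $0$.

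Take a chart $u$ over $L$ from Lemma \ref{lem:chart}. Then $u'=(U_1,\dots,U_n,u_{n+1},\dots,u_m)$ is a chart over $L'$, and $v(\Jac u')=v(\Jac u)$. Since $v(w_i)=0$, \eqref{eq:sum} gives
\[
a(u')=a(u)+\sum_jv(U_j)\ge A_L(x)-m\varepsilon+r\beta .
\]
Finally $\varepsilon$ is arbitrary, and $\eta$ does not depend on it.
\end{proof}

\section{Proof of temperedness outside a thin set}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:basic}}
Suppose that the theorem fails for some $\varepsilon$.

\medskip\noindent\emph{Step 1: a generic counterexample.}
Take finitely many non-zero polynomials $H$ over $k_0$ in the components of $c$, and let $\Sigma$ be the union of their zero sets. There is a compact $U\subset k^r\setminus\Sigma$ for which no constant $C$ works. For bounded $T$ the numbers $\mu_c(B_T)$ are bounded, so there are counterexamples with $c\in U$, $C=1$ and $T$ arbitrarily large. Each $\abs{H(\Lambda_ec)}$ is bounded above and away from zero on $U$.

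By saturation we obtain an infinite $T$, a point $c\in\sk^r$ and an internal cell $E\subset B_T$ such that $v(H(\Lambda_ec))=0$ for all non-zero $H$ over $k_0$, and
\[
\mu_c(E)>T^\varepsilon\abs\omega(S_0)+T^{-1/\varepsilon},\qquad S_0=\{x\in E\mid\norm{f(x)-c}\le1\}.
\]
Thus $v(c)\ge0$ and $\bar c$ is generic over $k_0$. Put $b=\min(\nu(S_0),\varepsilon+1/\varepsilon)$, which is finite by Lemma \ref{lem:tail}. Then
\begin{equation}\label{eq:bad}
\operatorname{st}\Bigl(-\frac{\log\mu_c(E)}{\log T}\Bigr)\le b-\varepsilon .
\end{equation}

\noindent\emph{Step 2: approximations to $c$.}
Choose a $\mathbb Q$-linear map $j\colon\mathbb R\to{}^*\mathbb Z$ such that $\pi^\gamma:=t^{j(\gamma)}$ has value $\gamma$. To do this, assign to each element $\gamma$ of a $\mathbb Q$-basis a nonstandard integer which is divisible by all standard positive integers and whose ratio to $\log_qT$ is infinitely close to $\gamma$. The field $L_0=k_0(\pi^\gamma\mid\gamma\in\mathbb R)$ is admissible, with residue field $k_0$.

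Let $K$ be the constant in (S) for $g_1,\dots,g_l$, and put $\Gamma=K+1$. Put $z_0=c$. Choose $z_\delta\in{}^*\mathcal O^r$ for $0<\delta\le\Gamma$ such that, for each $e$, the entries of all the $\Lambda_e\bar z_\delta$, $0\le\delta\le\Gamma$, are algebraically independent over $k_0$. They can be chosen one at a time by saturation, since $\Lambda_e(\mathcal O^r)=\mathcal O^{rp^e}$ is Zariski dense. Define
\[
\ell_\delta=c-\pi^\delta z_\delta\qquad(0\le\delta\le\Gamma),
\]
so that $\ell_0=0$. Let $L_\gamma$ be generated over $L_0$ by all components of the $\ell_\delta$ with $\delta\le\gamma$. These closed fields increase with $\gamma$.

We claim that $L_\gamma$ is admissible and that $\bar z_\gamma$ is generic over $\bar L_\gamma$. Let $0=\delta_0<\dots<\delta_s\le\gamma$. The components of depth $e$ of the $\ell_{\delta_i}$ generate the same field over $L_0$ as those of the tuples
\[
\pi^{-\delta_i}(\ell_{\delta_{i+1}}-\ell_{\delta_i})=z_{\delta_i}-\pi^{\delta_{i+1}-\delta_i}z_{\delta_{i+1}}\qquad(0\le i<s).
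\]
The residues of the latter components are the entries of the $\Lambda_e\bar z_{\delta_i}$, $i<s$, which are algebraically independent. So $v$ is the Gauss valuation on this field, and the residue field is generated by those entries. Hence $v$ is finite on $L_\gamma^\times$, and $\bar L_\gamma$ is generated over $k_0$ by the components of the $\bar z_\delta$ with $\delta<\gamma$. This proves the claim.

\medskip\noindent\emph{Step 3: growth of the exponent.}
Let $\mathcal B=c+\pi^\Gamma\,{}^*\mathcal O^r$ and $S=E\cap f^{-1}(\mathcal B)$. Fix $x\in S$ and put $\alpha(\gamma)=A_{L_\gamma}(x)$. We show that
\begin{equation}\label{eq:goal}
\alpha(\Gamma)\ge b+r\Gamma .
\end{equation}

First, $\alpha(0)\ge b$. Indeed, if $\alpha(0)$ is finite, apply Proposition \ref{prop:vol}b) to $g_1,\dots,g_l$ and the first $r$ coordinates; these coordinates have value $0$ at $x$. At each point $y$ of the resulting set, $\abs{g_i(y)}=\abs{g_i(x)}$ for all $i$ and $\norm{f(y)-c}\le1$. So that set lies in $S_0$, and $\nu(S_0)\le\alpha(0)$.

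Let $\gamma$ be the supremum of the $\delta\in[0,\Gamma]$ with $\alpha(\delta)\ge b+r\delta$. Since $\alpha$ is non-decreasing, $\alpha(\gamma)\ge b+r\gamma$. Suppose $\gamma<\Gamma$. Then $\alpha(\gamma)$ is finite. The tuple
\[
y=\pi^{-\gamma}(f(x)-\ell_\gamma)=z_\gamma+\pi^{-\gamma}(f(x)-c)
\]
lies in $L_\gamma(x)^r$, and its residue $\bar z_\gamma$ is generic over $\bar L_\gamma$. For $0<\beta\le\Gamma-\gamma$ put $\ell=\pi^{-\gamma}(\ell_{\gamma+\beta}-\ell_\gamma)\in L_{\gamma+\beta}^r$. Then
\[
v(y-\ell)=v(f(x)-\ell_{\gamma+\beta})-\gamma\ge\beta .
\]
For small $\beta$, Proposition \ref{prop:step} gives $\alpha(\gamma+\beta)\ge b+r(\gamma+\beta)$. This contradicts the choice of $\gamma$, and \eqref{eq:goal} follows.

\medskip\noindent\emph{Step 4: conclusion.}
The field $L_\Gamma$ does not depend on $x$. By \eqref{eq:goal} and Proposition \ref{prop:vol}a), the internal set $S$ is covered by at most $2^{\aleph_0}$ internal sets of exponent greater than $b+r\Gamma-\varepsilon/2$. By saturation finitely many suffice. Hence $\nu(S)>b+r\Gamma-\varepsilon/2$.

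The cell $E$ is a union of sheets, and the radius of $\mathcal B$ is less than $T^{-K}$. By (S) and \eqref{eq:fubini},
\[
\mu_c(E)=\abs\omega(S)/\vol(\mathcal B).
\]
So the left side of \eqref{eq:bad} equals $\nu(S)-r\Gamma>b-\varepsilon/2$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:general}}
We may assume $\omega\ne0$. Since $f$ is generically smooth, $f_1,\dots,f_r$ extend to a separating transcendence basis of $k(X)$. Adjoining a primitive element makes $X$ birational to a hypersurface. A small enough open set which is principal in both varieties is then standard, after one adds the inverse of its defining function as a coordinate. Call it $X^\circ=\{g_0\ne0\}\subset X$. We may assume that the non-zero coordinate functions of $X\subset\mathbb A^n$ are units on $X^\circ$. We define cells by these functions and $g_0$.

In this subsection $\norm x$ and $B_R$ refer to $\mathbb A^n$. The standard coordinates are polynomials in $x$ and $1/g_0$. So there is an integer $M\ge1$ such that, for $Y\ge q$, the set $\{\norm x\le Y,\ \abs{g_0}\ge1/Y\}$ lies in the ball of radius $Y^M$ of the standard embedding.

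Take $b,\kappa$ from Lemma \ref{lem:tail}, and an integer $s\ge\max(1,2b/\kappa)$. Apply Theorem \ref{thm:basic} with
\[
\varepsilon'=\min\Bigl(1,\ \frac{\varepsilon}{Ms},\ \frac{\kappa}{4M}\Bigr).
\]
Enlarge $\Sigma$ by an algebraic hypersurface, outside which the fibers of $X\setminus X^\circ$ have dimension less than $m-r$. Then $\mu_c$ is carried by $X^\circ$ for $c\notin\Sigma$. Let $U\subset k^r\setminus\Sigma$ be compact and $c\in U$. The constants $C$ below do not depend on $c$.

The set $E=\{x\in B_R\mid\abs{g_0}>R^{-s}\}$ is a cell. With $T=(qR^s)^M$ we obtain
\begin{equation}\label{eq:bulk}
\mu_c(E)\le C(R^{Ms\varepsilon'}R^a+1)\le CR^{a+\varepsilon}.
\end{equation}
For $q^j\ge R^s$, the cell $E_j=\{x\in B_R\mid\abs{g_0}=q^{-j}\}$ has $\abs\omega(E_j)\le Cq^{-\kappa j/2}$, by Lemma \ref{lem:tail}. With $T=q^{M(j+1)}$ we obtain
\begin{equation}\label{eq:shell}
\mu_c(E_j)\le C(q^{M\varepsilon'j-\kappa j/2}+q^{-j})\le Cq^{-\kappa j/4}.
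\end{equation}
Adding \eqref{eq:bulk} and the estimates \eqref{eq:shell} proves a).

For b), let $\varphi$ be locally constant on $k^n$ and supported in $B_R$. Let $\varphi_j$ equal $\varphi$ where $\abs{g_0}>q^{-j}$ and $0$ elsewhere. For large $j$, \eqref{eq:shell} gives
\[
\abs{\mu_c(\varphi)-\mu_c(\varphi_j)}\le Cq^{-\kappa j/4}.
\]
For large $j$ the function $\varphi_j$ on $X^\circ(k)$ is also a linear combination of characteristic functions of sheets, with $T=q^{M(j+1)}$. By (S), $\mu_c(\varphi_j)$ is constant on balls of radius $q^{-KM(j+1)}$. So $\mu_c(\varphi)$ is H\"older continuous on $U$, with exponent $\kappa/(4KM)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
It suffices to show that $a=m-1$ is allowed in Theorem \ref{thm:general}. The polynomial $f_1$ has some degree $d\ge1$. After a linear change of variables it has degree $d$ in $x_m$, with constant leading coefficient. On each line in the $x_m$-direction, a point with $\abs{f_1}\le C$ lies within a fixed distance of one of $d$ roots. Hence $\vol\{x\in B_R\mid\abs{f_1(x)}\le C\}=O(R^{m-1})$. \qed

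\section{Examples}\label{sec:ex}

\subsection{Maps all of whose fibers are singular}\label{sec:deligne}
The following is a variant of Deligne's example in \cite{TVVW}. Let
\[
f=\sum_{i<p}t^ix_i^p+y^2G,
\]
where $G$ is any polynomial in $x,y$ and possibly further variables, subject only to $df\ne0$. For instance $G=y^{p-1}$ will do. Every point of the hyperplane $y=0$ is critical, and by \eqref{eq:comp} this hyperplane maps onto $k$. Adjoining $r-1$ new variables, both as coordinates and as components of the map, gives examples for all $m,r$ with $m-r\ge p$. This completes the proof of Theorem \ref{thm:sard}. No value of these maps is stably non-critical, while Theorem \ref{thm:main} applies whatever the singularities of $G$.

\subsection{The exceptional set need not be algebraic}
Let $f=x^p+y^n$, with $n\ge2$ prime to $p$. For $c=\xi^p$ the fiber is parametrized by $x=\xi-s^n$, $y=s^p$, and
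\[
\mu_c=\abs y^{1-n}\,dx=\abs s^{-(n-1)(p-1)}\,ds .
\]
This has infinite mass near $s=0$. So $\Sigma$ must contain all the $p$-th powers, which are Zariski dense in $k$.

\subsection{The exponent $m-1$ is optimal}
Let $m>r$ and $b\ge2$. Use coordinates $x_1,\dots,x_r,z$, together with $m-r-1$ others, and put
\[
f=(x_1z^b,\dots,x_rz^b).
\]
Every $c\ne0$ is stably non-critical. On its fiber $x=cz^{-b}$, and $\mu_c$ is $\abs z^{-rb}\,dz$ times Haar measure in the remaining variables. For large $R$ the ball $B_R$ imposes $(\norm c/R)^{1/b}\le\abs z\le R$. Therefore
\[
\mu_c(B_R)\asymp R^{r-1/b}\,R^{m-r-1}=R^{m-1-1/b}.
\]
As $b$ is arbitrary, no smaller number can replace $m-1$ in Theorem \ref{thm:main}. For $r\ge2$ this also shows that the exponent $\gamma$ of \cite{TVVW} cannot always be taken to be $0$, even for generic $c$. For $r=1$, Theorem \ref{thm:main} shows that any $\gamma>0$ will do outside a thin set.

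\end{document}
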